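\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{introremark}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mochizuki Correspondence on Arbitrary Hermitian Manifolds}
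\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C07, 53C43, 58E20}
\keywords{$\lambda$-Flat Bundles, Harmonic Metrics, Mochizuki Correspondence, Hermitian Manifolds, Dynamical System}

\begin{abstract}
Hu and Huang extended a theorem of Mochizuki by constructing harmonic metrics on stable $\lambda$-flat bundles over compact balanced manifolds. We show that, on every Hermitian manifold, the harmonic metrics of a $\lambda$-flat bundle are in canonical bijection with those of the rescaled $t\lambda$-flat bundle, for all $\lambda\in\C$ and $t\in\C^*$. No compactness, completeness, stability or growth condition is needed. The bijection is a group action and respects tensor operations. In rank $r$ it satisfies $|t|^{r-1}h\leq h_t\leq |t|^{1-r}h$ for $|t|\leq1$. This bound and its analogues for exterior powers are optimal, and we describe the case of equality. As applications, we extend the existence theorem of Hu and Huang, and we define their dynamical systems over all Riemann surfaces.
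\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deligne's flat $\lambda$-connections, developed by Simpson \cite{S3}, put Higgs bundles ($\lambda=0$) and flat bundles ($\lambda=1$) into one family. The group $\C^*$ acts on this family. If $\DD^\lambda=d'+d''$ is a flat $\lambda$-connection, decomposed into types, then
$$
t\cdot\DD^\lambda:=td'+d''
$$
is a flat $t\lambda$-connection. For $\lambda\neq0$ the action does not change the local system. However, when $|t|\neq1$ it does change the equation $\Lambda_\omega G(h,\DD^\lambda)=0$ which defines harmonic metrics.

Existence has therefore been treated separately for the different values of $\lambda$. In the compact K\"ahler setting it is due to Donaldson and Corlette for $\lambda=1$ \cite{D2,C1}, to Hitchin and Simpson for $\lambda=0$ \cite{Hit,S1}, and to Mochizuki for general $\lambda$ \cite{Moc}. Hu and Huang proved that a stable $\lambda$-flat bundle, $\lambda\neq0$, over a compact balanced manifold has a harmonic metric, unique up to scale \cite[Theorem 4.11]{HH}. Over compact Hermitian manifolds the case $\lambda=1$ was studied by L\"ubke \cite{Lub} and by Pan--Zhang--Zhang \cite{PZZ}. The equation for $\lambda\neq0$ also has the form of the $\alpha$-Hermitian--Einstein equation of Hu--Moraru--Seyyedali \cite{HMS}, who solved that equation on a class of compact bi-Hermitian manifolds. Results on non-compact manifolds assume conditions at infinity \cite{S1,S2,C2,Moc,ZZZ,GSZ}, or special structures on the bundle \cite{LM1,LM2}.

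In this paper we show that the equations along a $\C^*$-orbit are equivalent to each other on every Hermitian manifold. The paper is organized as follows.

Section \ref{sec2} contains a local identity for pairs of metrics, the solution of the Dirichlet problem, and an example.

In Section \ref{sec3} we prove our main result.

\begin{introtheorem}[Theorem \ref{main}]\label{A}
Let $(X,\omega)$ be any connected Hermitian manifold, let $\lambda\in\C$, and let $(E,\DD^\lambda)$ be a $\lambda$-flat bundle of rank $r$ over $X$. For every $t\in\C^*$ there is a canonical bijection
$$
\{\text{harmonic metrics on }(E,\DD^\lambda)\}\longrightarrow
\{\text{harmonic metrics on }(E,t\cdot\DD^\lambda)\},
$$
written $h\mapsto h_t$, with the following properties.
\begin{enumerate}
\item Along every exhaustion of $X$, the harmonic metrics for $t\cdot\DD^\lambda$ with boundary values $h$ converge smoothly on compact sets to $h_t$. If $X$ is compact, this holds for the complement of any point.
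\item $(h_t)_{t'}=h_{tt'}$, and $h_t=h$ when $|t|=1$.
\item $\det h_t=\det h$, and with $T=\max\{|t|,|t|^{-1}\}$ we have
\begin{equation}\label{bound}
T^{-p(r-p)}\,{\textstyle\bigwedge^p}h\ \leq\ {\textstyle\bigwedge^p}h_t\ \leq\ T^{p(r-p)}\,{\textstyle\bigwedge^p}h
\qquad(0<p<r).
\end{equation}
\item The bijection commutes with direct sums, tensor products and duals. It preserves the supremum norm of every morphism of $\lambda$-flat bundles.
\end{enumerate}
\end{introtheorem}

\begin{introremark}
For $\lambda\neq0$, take $t=\lambda^{-1}$. Then any existence or classification theorem for harmonic metrics on flat bundles holds for all $\lambda\neq0$. By \eqref{bound}, this includes theorems which prescribe the metric at infinity up to a bounded factor. For $\lambda=0$, Theorem \ref{A} says that a Higgs bundle $(E,\theta)$ and its rescaling $(E,t\theta)$ have canonically the same set of harmonic metrics.
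\end{introremark}

The proof has two parts. The first is a maximum principle comparing solutions of two \emph{different} equations, which gives \eqref{bound}. It uses flatness in an essential way; for the general bundles of \cite{HMS}, even stability can depend on the parameter. The second part proves that the Dirichlet solutions have only one limit. For this we regard a class of mutually bounded harmonic metrics as a metric space in which geodesics can be prolonged, and we locate $h_t$ by its distances to far away points. Dirichlet problems on exhaustions are a standard tool, see \cite{S1,D3,LM1}. Maximum principles for systems governed by a Cartan matrix were applied to special Higgs bundles by Dai--Li \cite{DL} and Li--Mochizuki \cite{LM2}.

In Section \ref{sec4} we show that \eqref{bound} cannot be improved.

\begin{introtheorem}[Theorem \ref{rigid}]
The constants in \eqref{bound} are attained for all $r$, $p$, $\lambda$ and $t$. If $|t|\neq1$ and one of them is attained at one point, then either $(E,\DD^\lambda,h)$ is a non-trivial orthogonal direct sum, or $E$ is an orthogonal sum of smooth line bundles $L_1,\dots,L_r$ and
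$$
\DD^\lambda=\DD_0+\vartheta+\lambda\vartheta^\dagger,\qquad h_t|_{L_i}=|t|^{r+1-2i}h|_{L_i},
$$
where $\DD_0$ preserves each $L_i$ and $\vartheta$ is a $(1,0)$-form mapping $L_i$ to $L_{i+1}$.
\end{introtheorem}

Section \ref{sec5} gives applications. We call a $\lambda$-flat bundle \emph{simple} if it has no non-zero proper $\lambda$-flat subbundle. For $\lambda\neq0$ on a compact balanced manifold, this is the stability used in \cite{HH}.

\begin{introtheorem}[Theorem \ref{exist}]
Let $(E,\DD^\lambda)$ be simple, with $\lambda\neq0$.
\begin{enumerate}
\item If $X$ is balanced, possibly non-compact and incomplete, and the associated flat bundle has a metric of finite energy, then $(E,\DD^\lambda)$ has a harmonic metric.
\item Let $X$ be compact of dimension $n$, with Gauduchon metric $\omega_G$ conformal to $\omega$. A harmonic metric exists if and only if $\deg_{\omega_G}E=0$, and it is unique up to scale. It exists for all simple $\lambda$-flat bundles if and only if $\I(\bar\partial-\partial)\omega_G^{n-1}$ is $d$-exact.
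\end{enumerate}
\end{introtheorem}

These statements follow from Theorem \ref{A} and known results for $\lambda=1$, and they contain the theorem of Hu and Huang. The existence assertion in (2) overlaps with \cite{HMS}. Finally, we use Theorem \ref{A} to define the dynamical systems $\psi_{(\lambda,t)}$ of \cite{HH} on all harmonic bundles over an arbitrary Riemann surface.

\section{Preliminaries}\label{sec2}

\subsection{$\lambda$-Flat Bundles, Harmonic Metrics}

Throughout, $(X,\omega)$ is a connected Hermitian manifold of dimension $n\geq1$, and $P=\I\Lambda_\omega\bar\partial\partial$. At a point where $\omega=\I\sum dz_l\wedge d\bar z_l$ we have $Pf=-\sum f_{z_l\bar z_l}$, and we take the $dz_l$ to be orthonormal. A \emph{domain} is a relatively compact connected open set with non-empty smooth boundary. An \emph{exhaustion} is a sequence of domains $\Omega_1\Subset\Omega_2\Subset\cdots$ covering the manifold.

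A function $f$ is harmonic if $Pf=0$. We call a continuous function $u$ \emph{subharmonic} if near each point $x$ there is a smooth function $v\leq u$ with $Pv\leq0$ and $v(x)=u(x)$. Hopf's strong maximum principle holds for such functions, as one sees by applying it to $v$.

A \emph{$\lambda$-flat bundle} is a smooth complex vector bundle $E$ with an operator $\DD^\lambda=d'+d''$ such that $(\DD^\lambda)^2=0$ and
$$
d'(fe)=fd'e+\lambda\,\partial f\otimes e,\qquad d''(fe)=fd''e+\bar\partial f\otimes e.
$$
A Hermitian metric $h$ determines operators $\delta'_h$ and $\delta''_h$ by
$$
\bar\partial h(u,v)=h(d''u,v)+h(u,\delta'_hv),\qquad
\lambda\partial h(u,v)=h(d'u,v)+h(u,\delta''_hv).
$$
As in \cite{Moc,HH}, put $G(h,\DD^\lambda)=[\DD^\lambda,\delta'_h-\delta''_h]$. The metric is \emph{harmonic} if $\Lambda_\omega G=0$, and \emph{pluri-harmonic} if $G=0$.

\begin{definition}
For $a>0$ put
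$$
K_a(h)=\I\Lambda_\omega\big([d'',\delta'_h]-a[d',\delta''_h]\big).
$$
The metric $h$ is \emph{$a$-harmonic} if $K_a(h)=0$.
\end{definition}

Replacing $d'$ by $td'$ replaces $\delta''_h$ by $\bar t\delta''_h$. Hence $h$ is harmonic for $t\cdot\DD^\lambda$ exactly when it is $|t|^2$-harmonic. For parameters $a,b>0$ we always write
$$
\alpha=1+a|\lambda|^2,\qquad\beta=1+b|\lambda|^2.
$$
The operators $d',d'',\delta'_h,\delta''_h$ act on $\End(E)$ as derivations. For a positive $h$-self-adjoint endomorphism $s$, the metric $hs=h(s\,\cdot,\cdot)$ satisfies
\begin{equation}\label{change}
K_a(hs)=K_a(h)+\I\Lambda_\omega\big(d''(s^{-1}\delta'_hs)-a\,d'(s^{-1}\delta''_hs)\big).
\end{equation}

Given metrics $h$ and $k$, write $k=he^\sigma$, and let $\sigma_1\geq\dots\geq\sigma_r$ be the eigenvalues of $\sigma$. We also write $\sigma$ for the vector $(\sigma_i)\in\R^r$. The function $\dist(h,k)=|\sigma|$ is the fiberwise distance in the symmetric space of Hermitian metrics.

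On a dense open set the multiplicities of the $\sigma_i$ are locally constant. There we have smooth local $h$-unitary frames $(e_i)$ with $\sigma e_i=\sigma_ie_i$, which we call \emph{eigenframes}. Inequalities between continuous functions need only be checked on this set. In an eigenframe, write
$$
d'=\lambda\partial+A,\qquad d''=\bar\partial+B,\qquad A=\sum A^ldz_l,\qquad B=\sum B^ld\bar z_l,
$$
with the $dz_l$ orthonormal at the point considered.

\begin{lemma}\label{identity}
In an eigenframe we have
\begin{equation}\label{key}
\frac{K_b(k)_{ii}}{\beta}-\frac{K_a(h)_{ii}}{\alpha}=P\sigma_i+\frac1{\alpha\beta}\sum_jQ_{ij}.
\end{equation}
Here $Q_{ij}=\sum_l\big(Q'_g(B^l_{ij},A^l_{ji})+Q''_g(B^l_{ji},A^l_{ij})\big)$ with $g=e^{\sigma_i-\sigma_j}$, and
\begin{align*}
Q'_g(x,y)&=(\alpha g-\beta)|x|^2+(\beta a-\alpha b/g)|y|^2-2(b-a)\re(\bar\lambda xy),\\
Q''_g(x,y)&=(\beta-\alpha/g)|x|^2+(\alpha bg-\beta a)|y|^2+2(b-a)\re(\bar\lambda xy).
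\end{align*}
Moreover $Q_{ji}=-Q_{ij}$.
\end{lemma}

\begin{proof}
In a unitary frame $\delta'_h=\partial-B^\dagger$ and $\delta''_h=\bar\lambda\bar\partial-A^\dagger$. Therefore
$$
K_a(h)=Z+Z^\dagger+\sum_l\big([B^l,B^{l\dagger}]+a[A^l,A^{l\dagger}]\big),\qquad
Z=\I\Lambda_\omega(\partial B-a\bar\lambda\,\bar\partial A).
$$
The $(1,1)$-part of the flatness condition gives $\I\Lambda_\omega(\lambda\partial B+\bar\partial A)=-\sum_l[A^l,B^l]$. So $Z=\alpha\I\Lambda_\omega\partial B+a\bar\lambda\sum_l[A^l,B^l]$, and
\begin{equation}\label{diag}
\begin{split}
K_a(h)_{ii}={}&2\alpha\re(\I\Lambda_\omega\partial B_{ii})
+2a\sum_{j,l}\re\bar\lambda\big(A^l_{ij}B^l_{ji}-B^l_{ij}A^l_{ji}\big)\\
&+\sum_{j,l}\big(|B^l_{ij}|^2-|B^l_{ji}|^2+a|A^l_{ij}|^2-a|A^l_{ji}|^2\big).
\end{split}
\end{equation}
Apply the same formula to $K_b(k)$ in the $k$-unitary frame $(e^{-\sigma_i/2}e_i)$. This change of frame does not affect the diagonal entries of an endomorphism. It replaces $B_{ii}$ by $B_{ii}-\frac12\bar\partial\sigma_i$, and it multiplies $A_{ij}$ and $B_{ij}$ by $g^{1/2}$ for $i\neq j$. Subtracting, and using $\alpha b-\beta a=b-a$, we get \eqref{key}. The last assertion follows from $Q'_{1/g}=-Q''_g$.
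\end{proof}

For $a=b$ this identity gives the familiar inequalities below, cf. \cite{LT,HH}.

\begin{lemma}\label{same}
Put $\kappa_i=(K_a(k)-K_a(h))_{ii}$.
\begin{enumerate}
\item If $f$ is a smooth symmetric convex function on $\R^r$, then in every eigenframe $\alpha Pf(\sigma)\leq\sum_i\partial_if(\sigma)\kappa_i$.
\item On all of $X$,
$$
\frac\alpha2P|\sigma|^2+e^{-2|\sigma|}\big(|d''\sigma|_h^2+a|d'\sigma|_h^2\big)\leq\Tr\big(\sigma(K_a(k)-K_a(h))\big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_{ij}=|B_{ij}|^2+a|A_{ij}|^2$. For $a=b$ and $i<j$ we have
$$
Q_{ij}=\alpha\big((g-1)N_{ij}+(1-1/g)N_{ji}\big)\geq0.
$$
Convexity gives $Pf(\sigma)\leq\sum\partial_if\,P\sigma_i$, and together with symmetry it gives $\partial_if\geq\partial_jf$ for $i<j$. So (1) follows from \eqref{key}. For (2), multiply \eqref{key} by $\alpha\sigma_i$ and sum over $i$. Then use $\sigma_iP\sigma_i=\frac12P\sigma_i^2+|\partial\sigma_i|^2$, the inequalities $g-1\geq1-1/g\geq e^{-2|\sigma|}(\sigma_i-\sigma_j)$ for $i<j$, and
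\[
|d''\sigma|^2+a|d'\sigma|^2=\alpha\sum_i|\partial\sigma_i|^2+\sum_{i,j}(\sigma_i-\sigma_j)^2N_{ij}.\qedhere
\]
\end{proof}

In particular, if $h$ and $k$ are both $a$-harmonic, then $|\sigma|^2$ and $\Tr e^\sigma$ are subharmonic, and $\Tr\sigma$ is harmonic. If in addition $X$ is compact, then $|\sigma|^2$ is constant, so $\DD^\lambda\sigma=0$. We shall also use (1) in the form
\begin{equation}\label{kato}
\alpha P(|\sigma|^2+\varepsilon)^{1/2}\leq\Big(\sum\kappa_i^2\Big)^{1/2}\leq|K_a(h)|_h+|K_a(k)|_k\qquad(\varepsilon>0).
\end{equation}

\subsection{The Dirichlet Problem}

The next two results adapt arguments of Donaldson \cite{D1,D3} to our equation. Fix a smooth metric $h_0$ and a smooth endomorphism $\Phi$, and consider
\begin{equation}\label{path}
K_a(k)=\frac u2(\Phi+\Phi^\dagger_k),\qquad u\in[0,1],
\end{equation}
where $\Phi^\dagger_k$ is the adjoint with respect to $k$.

\begin{lemma}\label{compact}
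Consider a family of solutions of \eqref{path} for which $\dist(h_0,k)$ is uniformly bounded. If they are defined on a fixed open set, they are bounded in $C^\infty_{\rm loc}$. If they are defined on the closure of a domain $\Omega$ and equal $h_0$ on $\partial\Omega$, they are bounded in $C^\infty(\overline\Omega)$.
\end{lemma}

\begin{proof}
Let $H$ be the matrix of $h_0^{-1}k$ in a fixed local frame. By \eqref{change}, $PH$ is a smooth function of $(x,H,dH)$ bounded by $C(1+|dH|^2)$. By the $L^q$ and Schauder estimates, it suffices to bound the first derivatives.

Suppose they are unbounded. Take a point where their norm is maximal; in the interior case, first multiply the norm by the distance to the boundary of a small ball. Dilate coordinates about this point so that the norm becomes $1$ there. The rescaled derivatives are locally bounded, so the $L^q$ estimates give a subsequence converging in $C^1_{\rm loc}$, up to the boundary if there is one. The limit $H$ is non-constant, and $H$ and $H^{-1}$ are bounded. It is an $a$-harmonic metric for the trivial $\lambda$-connection $\lambda\partial+\bar\partial$. It is defined either on Euclidean $\C^n$, or on a half-space with a constant boundary value $H_0$. Note that constant metrics are $a$-harmonic too.

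On a half-space, $\dist(H_0,H)^2$ is bounded, subharmonic and zero on the boundary. Hence it vanishes, a contradiction.

On $\C^n$, the function $\log\det H$ is bounded and harmonic, hence constant. Let $H_\infty$ be a subsequential limit of the averages of $H$ over the balls $B(0,R)$ as $R\to\infty$. The averages of a bounded subharmonic function tend to its supremum. Applying this to $\Tr(H_0^{-1}H)$ for all constant $H_0>0$, we get $H\leq H_\infty$. The averages of $H_\infty-H\geq0$ tend to zero, so $H$ comes arbitrarily close to $H_\infty$. Thus $\det H=\det H_\infty$, which forces $H=H_\infty$. This is again a contradiction.
\end{proof}

\begin{proposition}\label{dirichlet}
For every domain $\Omega$ and every smooth metric $h_0$ over $\overline\Omega$, there is a unique $a$-harmonic metric, smooth on $\overline\Omega$, which equals $h_0$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
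Uniqueness holds because $|\sigma|^2$ is subharmonic. For existence, take $\Phi=K_a(h_0)$ in \eqref{path}, with boundary value $h_0$. For $u=1$ we have the solution $h_0$.

For any solution $k$, in an eigenframe of the pair $(h_0,k)$ we have $\kappa_i=(u-1)\Phi_{ii}$. So \eqref{kato} and the maximum principle bound $\dist(h_0,k)$ independently of $u$. By Lemma \ref{compact}, the set of $u$ admitting a solution is closed.

Let $L$ be the linearization of \eqref{path} at a solution $k$, along $ke^{\varepsilon\eta}$. It acts on $k$-self-adjoint endomorphisms and has principal part $\alpha P$, so its Dirichlet problem has index zero. The variation of $\Phi^\dagger_k$ is $[\Phi^\dagger_k,\eta]$, and $\Tr(\eta[\Phi^\dagger_k,\eta])=0$. The terms of order $\varepsilon^2$ in Lemma \ref{same}(2) thus give $\frac\alpha2P|\eta|^2\leq\Tr(\eta L\eta)$. Hence $L$ is injective on sections vanishing on $\partial\Omega$, and therefore invertible. By the implicit function theorem the set of such $u$ is open, so it contains $0$.
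\end{proof}

\subsection{Example}\label{example}

Let $X$ be a compact Riemann surface of genus at least $2$. Let $(E,\bar\partial_E,\theta,h)$ be the $(r-1)$-th symmetric power of the uniformizing variation of Hodge structure \cite{Hit,S1}. Thus $E$ is the orthogonal sum of the line bundles $L_i=K_X^{(r+1-2i)/2}$, and $\theta$ maps $L_i$ to $L_{i+1}\otimes K_X$. For every $\lambda$, the metric $h$ is harmonic for
$$
\DD^\lambda=(\lambda\partial_h+\theta)+(\bar\partial_E+\lambda\theta^\dagger).
$$
The automorphism which equals $t^{-i}$ on $L_i$ conjugates $t\cdot\DD^\lambda$ to $\DD^{t\lambda}$. Hence
\begin{equation}\label{model}
\bigoplus_i|t|^{r+1-2i}h|_{L_i}
\end{equation}
is harmonic for $t\cdot\DD^\lambda$. Since $X$ is compact and $(E,\DD^\lambda)$ has only scalar endomorphisms, it is the only such metric with determinant $\det h$.

\section{Mochizuki Correspondence on Hermitian Manifolds}\label{sec3}

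\subsection{Comparison of Harmonic Metrics}

\begin{lemma}\label{positive}
The forms $Q'_g$ and $Q''_g$ are positive definite for $g>\max\{a/b,b/a\}$. They are positive semi-definite for $g=\max\{a/b,b/a\}$.
\end{lemma}

\begin{proof}
Let $g>\max\{a/b,b/a\}$. The coefficients of $|x|^2$ are positive, because
$$
\alpha g-\beta=g-1+|\lambda|^2(ag-b),\qquad\beta g-\alpha=g-1+|\lambda|^2(bg-a).
$$
From $(\alpha-\beta)(\alpha b-\beta a)=-|\lambda|^2(b-a)^2$ we obtain
$$
\alpha^2b+\beta^2a+|\lambda|^2(b-a)^2=\alpha\beta(a+b).
$$
So the two determinants factor:
\begin{align*}
(\alpha g-\beta)(\beta a-\alpha b/g)-|\lambda|^2(b-a)^2&=\alpha\beta\,(g-1)(ag-b)/g,\\
(\beta-\alpha/g)(\alpha bg-\beta a)-|\lambda|^2(b-a)^2&=\alpha\beta\,(g-1)(bg-a)/g.
\end{align*}
Both are positive. The second assertion follows by continuity.
\end{proof}

Let $\rho\in\R^r$ be the vector with entries $\rho_i=(r+1-2i)/2$, and put $S_p=\sigma_1+\dots+\sigma_p$. For $\tau\geq0$ and $k=he^\sigma$ we define
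$$
\Psi_\tau(h,k)=\max_{\xi_1\geq\dots\geq\xi_r}\big(2\langle\xi,\sigma-\tau\rho\rangle-|\xi|^2\big).
$$
This is a non-negative continuous function on $X$. It vanishes exactly where $\langle\xi,\sigma-\tau\rho\rangle\leq0$ for all decreasing $\xi$, that is, where
\begin{equation}\label{major}
S_r=0\qquad\text{and}\qquad S_p\leq\frac\tau2\,p(r-p)\quad(0<p<r).
\end{equation}
At such points, taking $\xi=\sigma$ shows that $|\sigma|\leq\tau|\rho|$. In general, the choice $\xi=\sigma$ and the unconstrained maximum give
$$
|\sigma|^2-2\tau\langle\rho,\sigma\rangle\leq\Psi_\tau(h,k)\leq|\sigma|^2-2\tau\langle\rho,\sigma\rangle+\tau^2|\rho|^2.
$$
Let $m$ be a third metric. By the min-max principle, corresponding eigenvalues of $\log(m^{-1}h)$ and $\log(m^{-1}k)$ differ by at most $\dist(h,k)$. Hence
\begin{equation}\label{near}
\big|\Psi_\tau(m,h)-\Psi_\tau(m,k)-\dist(m,h)^2+\dist(m,k)^2\big|\leq C\big(1+\dist(h,k)\big),
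\end{equation}
where $C$ depends only on $r$ and $\tau$.

\begin{proposition}\label{sub}
If $h$ is $a$-harmonic, $k$ is $b$-harmonic and $\tau\geq|\log(a/b)|$, then $\Psi_\tau(h,k)$ is subharmonic.
\end{proposition}

\begin{proof}
Summing \eqref{key} over $i\leq p$ gives
\begin{equation}\label{partial}
PS_p=-\frac1{\alpha\beta}\sum_{i\leq p<j}Q_{ij}.
\end{equation}
Thus $PS_r=0$. On the open set where $\sigma_p-\sigma_{p+1}>\tau$, the function $S_p$ is smooth, and $PS_p\leq0$ by Lemma \ref{positive}.

Fix a point $x$. Put $y=\sigma(x)-\tau\rho$, and let $\xi$ realize the maximum at $x$. Suppose $\xi_p>\xi_{p+1}$. We may then slightly decrease $\xi_p$, or slightly increase $\xi_{p+1}$, without violating the constraints. By maximality,
$$
y_p\geq\xi_p>\xi_{p+1}\geq y_{p+1},
$$
that is, $\sigma_p-\sigma_{p+1}>\tau$ at $x$. Keeping $\xi$ fixed, consider
$$
v=2\langle\xi,\sigma-\tau\rho\rangle-|\xi|^2=2\sum_{p<r}(\xi_p-\xi_{p+1})S_p+2\xi_rS_r+\text{const}.
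$$
By the above, $v$ is smooth and satisfies $Pv\leq0$ near $x$. Also $v\leq\Psi_\tau(h,k)$, with equality at $x$.
\end{proof}

\begin{corollary}\label{limit}
Let $X$ be non-compact, let $h$ be $a$-harmonic, and let $(\Omega_\nu)$ be an exhaustion. Let $k_\nu$ be the $b$-harmonic metric on $\overline\Omega_\nu$ with boundary values $h$. Then every subsequence of $(k_\nu)$ has a further subsequence converging in $C^\infty_{\rm loc}$. The limit $k$ is $b$-harmonic, and $(h,k)$ satisfies \eqref{major} with $\tau=|\log(a/b)|$.
\end{corollary}

\begin{proof}
The function $\Psi_\tau(h,k_\nu)$ is subharmonic and vanishes on $\partial\Omega_\nu$, so it vanishes identically. Now apply Lemma \ref{compact}.
\end{proof}

We call any such $k$ a \emph{Dirichlet limit} of $h$. It need not be asymptotic to $h$ at infinity, so the maximum principle alone does not show that it is unique.

\subsection{Uniqueness of the Limit}

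In this subsection $X$ is non-compact. Let $\mathcal B$ be the set of all smooth metrics at bounded distance from a given one, and let $\mathcal H_a\subset\mathcal B$ be the subset of $a$-harmonic metrics. By Corollary \ref{limit}, Dirichlet limits of elements of $\mathcal H_a$ lie in $\mathcal B$.

Fix an exhaustion $(\Omega_\nu)$ and a point $x_0\in\Omega_1$. For a bounded continuous function $f$, let $f_\nu$ be the harmonic function on $\Omega_\nu$ with the same boundary values. Let $M(f)$ be the limit of $f_\nu(x_0)$ along a fixed free ultrafilter. Then $M$ is a positive linear functional with $M(1)=1$. If $f$ is subharmonic, the $f_\nu$ increase to the least harmonic majorant $\widehat f$ of $f$, and
\begin{equation}\label{mean}
M(f)=\widehat f(x_0)=M(\widehat f\,).
\end{equation}
By Minkowski's inequality,
$$
\sD(h,k)=M\big(\dist(h,k)^2\big)^{1/2}
$$
is a pseudo-distance on $\mathcal B$. It is a distance on each $\mathcal H_a$. Indeed, $f=\dist(h,k)^2$ is then subharmonic, and $M(f)=0$ forces the non-negative harmonic function $\widehat f$ to vanish.

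\begin{lemma}\label{prolong}
Suppose $h$ and $he^\sigma$ lie in $\mathcal H_a$. For every integer $N$ there is $m_N\in\mathcal H_a$ with $\sD(m_N,he^{N\sigma})=0$. Consequently
$$
\sD(h,m_N)=|N|\,\sD(h,he^\sigma),\qquad\sD(he^\sigma,m_N)=|N-1|\,\sD(h,he^\sigma).
$$
\end{lemma}

\begin{proof}
Put $s=e^\sigma$ and $\mathcal E=|d''\sigma|_h^2+|d'\sigma|_h^2$. The constants below depend only on $N,a,\lambda,r,n$ and $\sup|\sigma|$.

Since $s$ is self-adjoint, $|\delta'_hs|=|d''s|$ and $|\delta''_hs|=|d's|$. All four norms are $O(\mathcal E^{1/2})$. Let $\Delta=\I\Lambda_\omega(d''\delta'_h-a\,d'\delta''_h)$, acting on $\End(E)$. By \eqref{change},
$$
K_a(hs^N)=s^{-N}\Delta(s^N)+O(\mathcal E).
$$
For $N=1$ this gives $\Delta s=O(\mathcal E)$. For any endomorphisms $f_1,f_2$, the difference $\Delta(f_1f_2)-(\Delta f_1)f_2-f_1\Delta f_2$ is a universal bilinear expression in their images under $d',d'',\delta'_h,\delta''_h$. Applying this to $ss^{-1}=1$, and then inductively to powers, we get $\Delta(s^N)=O(\mathcal E)$. Hence $|K_a(hs^N)|\leq C\mathcal E$.

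Let $f=|\sigma|^2$ and $v=\widehat f-f$. This function is smooth, bounded and non-negative, and $M(v)=0$ by \eqref{mean}. By Lemma \ref{same}(2), $Pv\geq c\,\mathcal E$ for some $c>0$.

Let $m_{N,\nu}$ be the $a$-harmonic metric on $\overline\Omega_\nu$ with boundary values $hs^N$. By \eqref{kato}, the function
$$
\big(\dist(m_{N,\nu},hs^N)^2+\varepsilon\big)^{1/2}-C'v
$$
is subharmonic, for a constant $C'$ independent of $\nu$ and $\varepsilon$. It is at most $\varepsilon^{1/2}$ on $\partial\Omega_\nu$. So $\dist(m_{N,\nu},hs^N)\leq C'v$. By Lemma \ref{compact}, a subsequence converges to some $m_N\in\mathcal H_a$ satisfying the same bound. Since $M(v^2)\leq(\sup v)M(v)=0$, we get $\sD(m_N,hs^N)=0$. The last assertion follows from $\dist(hs^N,hs^{N'})=|N-N'|\,|\sigma|$.
\end{proof}

\begin{definition}\label{equiv}
For $h,k\in\mathcal B$ we write $h\approx k$ if
$$
\sup_{m\in\mathcal H_c}\big|\sD(h,m)^2-\sD(k,m)^2\big|<\infty.
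$$
\end{definition}

This is an equivalence relation, and it does not depend on $c>0$. To see the latter, recall Reshetnyak's quadrilateral inequality (see \cite{BN}): any four points of a CAT(0) space satisfy
$$
\big|\dist(h,m)^2-\dist(k,m)^2-\dist(h,m')^2+\dist(k,m')^2\big|\leq2\dist(h,k)\dist(m,m').
$$
It applies to the Hermitian metrics on each fiber. By Corollary \ref{limit}, for each $m\in\mathcal H_c$ there is $m'\in\mathcal H_{c'}$ with $\dist(m,m')\leq|\rho|\,|\log(c/c')|$ everywhere. The right-hand side is then bounded independently of $m$, and it remains to apply $M$.

\begin{lemma}\label{separate}
If $h,k\in\mathcal H_a$ and $h\approx k$, then $h=k$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{prolong} with $he^\sigma=k$. We get
$$
\sD(h,m_N)^2-\sD(k,m_N)^2=(2N-1)\,\sD(h,k)^2.
$$
This is bounded in $N$ only if $\sD(h,k)=0$.
\end{proof}

\begin{lemma}\label{related}
If $k\in\mathcal H_b$ is a Dirichlet limit of $h\in\mathcal H_a$, along any exhaustion, then $h\approx k$.
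\end{lemma}

\begin{proof}
Let $k=\lim k_\nu$ as in Corollary \ref{limit}, put $\tau=|\log(a/b)|$, and let $m\in\mathcal H_a$. By Proposition \ref{sub}, both $f=\Psi_\tau(m,h)$ and $\Psi_\tau(m,k_\nu)$ are subharmonic. They agree on the boundary of the domain of $k_\nu$, and $f$ is bounded. Hence $\Psi_\tau(m,k_\nu)\leq\widehat f$, and so $\Psi_\tau(m,k)\leq\widehat f$. By \eqref{mean},
$$
M\big(\Psi_\tau(m,k)\big)\leq M\big(\Psi_\tau(m,h)\big).
$$
Together with \eqref{near}, this gives
\begin{equation}\label{oneside}
\sD(k,m)^2\leq\sD(h,m)^2+C\qquad\text{for all }m\in\mathcal H_a,
\end{equation}
with $C$ independent of $m$.

For the opposite inequality we reflect $m$ in $h$. Put $R=\sD(h,m)$. Lemma \ref{prolong} with $N=-1$ provides $m'\in\mathcal H_a$ with $\sD(h,m')=R$ and $\sD(m,m')=2R$. By the triangle inequality and \eqref{oneside} for $m'$,
$$
4R^2\leq2\sD(k,m)^2+2\sD(k,m')^2\leq2\sD(k,m)^2+2R^2+2C.
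$$
Thus $\sD(k,m)^2\geq\sD(h,m)^2-C$.
\end{proof}

\subsection{The Correspondence}

We can now prove the main theorem.

\begin{theorem}[\textbf{Mochizuki Correspondence}, Hermitian version]\label{main}
For every $\lambda$-flat bundle over a connected Hermitian manifold and every $t\in\C^*$, there is a bijection $h\mapsto h_t$ from the harmonic metrics for $\DD^\lambda$ to those for $t\cdot\DD^\lambda$ with properties {\rm(1)--(4)} of Theorem \ref{A}.
\end{theorem}

\begin{proof}
\textbf{Case I}: $X$ is non-compact.

Let $h$ be $a$-harmonic, and let $\mathcal B$ be its class. By Corollary \ref{limit} and Lemmas \ref{separate} and \ref{related}, for each $b>0$ there is exactly one $h^{[b]}\in\mathcal H_b$ with $h^{[b]}\approx h$. Every $b$-harmonic Dirichlet limit of $h$ equals $h^{[b]}$. So the full sequence of Dirichlet solutions converges to $h^{[b]}$ along every exhaustion. In particular, $h^{[b]}$ does not depend on the choices made in defining $M$.

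Since $\approx$ is an equivalence relation, $(h^{[b]})^{[c]}=h^{[c]}$ and $h^{[a]}=h$. For $a=1$ put $h_t=h^{[|t|^2]}$. We have proved (1) and (2), and (2) implies bijectivity. Property (3) is \eqref{major} with $\tau=2\log T$. For the lower bound, note that the $p$ smallest eigenvalues of $\sigma$ have sum $-S_{r-p}$.

Direct sums, tensor products and duals of $b$-harmonic metrics are $b$-harmonic. By uniqueness, the solution of the Dirichlet problem commutes with these operations, and hence so does $h\mapsto h_t$.

A morphism $E_1\to E_2$ is a section $e$ of $\Hom(E_1,E_2)$ with $d'e=d''e=0$. For such a section and any metric $k$, the definitions of $\delta'_k$ and $\delta''_k$ give
$$
\beta P|e|_k^2=k(K_b(k)e,e)-|\delta'_ke|_k^2-b|\delta''_ke|_k^2.
$$
So $|e|^2$ is subharmonic for each Dirichlet solution. In the limit, $\sup|e|_{h_t}\leq\sup|e|_h$. Applying this to the inverse bijection gives equality, which proves (4).

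\textbf{Case II}: $X$ is compact.

Fix $x\in X$ and apply Case I to $X\setminus\{x\}$, with $\mathcal B$ the class of the metrics that are smooth on $X$. We claim that every $k\in\mathcal H_b$ extends smoothly over $x$. Let $k'$ be the $b$-harmonic metric on a small ball about $x$ with boundary values $k$. On the punctured ball, $\dist(k,k')^2$ is bounded and subharmonic, and it vanishes on the sphere. It therefore lies below every positive multiple of the Green function of $P$ with pole at $x$. So $k=k'$, as claimed. This gives a bijection over $X$ with properties (2)--(4).

It remains to see that the bijection is independent of $x$. For $f$ continuous on $X$ we have $M(f)=f(x)$. Thus $h_t$ is the unique $|t|^2$-harmonic metric $k$ on $X$ such that
$$
\dist(m,h)^2(x)-\dist(m,k)^2(x)
$$
stays bounded as $m$ runs over the harmonic metrics on $X$. By \eqref{near}, we may replace this quantity by the value of $\Psi_\tau(m,h)-\Psi_\tau(m,k)$ at $x$, with $\tau=2\log T$. Both terms are subharmonic on the compact manifold $X$, hence constant. So the condition does not depend on $x$.
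\end{proof}

\begin{corollary}[\textbf{Mochizuki Correspondence}, Categorical version]
Let $\mathcal C_\lambda(X,\omega)$ be the category of $\lambda$-flat bundles equipped with a harmonic metric, with bounded morphisms. For every connected Hermitian manifold and every $t\in\C^*$, the assignment $(E,\DD^\lambda,h)\mapsto(E,t\cdot\DD^\lambda,h_t)$ is an isomorphism of tensor categories $\mathcal C_\lambda(X,\omega)\to\mathcal C_{t\lambda}(X,\omega)$ which preserves the norms of morphisms.\qed
\end{corollary}

\section{Optimality}\label{sec4}

\begin{theorem}\label{rigid}
Both inequalities in \eqref{bound} are sharp for all $r,p,\lambda,t$. Suppose that $|t|\neq1$, that $(E,\DD^\lambda,h)$ is not a non-trivial orthogonal direct sum, and that one of these inequalities is an equality on some non-zero vector. Then there is a smooth orthogonal decomposition into line bundles $E=\bigoplus_{i=1}^rL_i$ such that $h_t$ is given by \eqref{model} and
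$$
\DD^\lambda=\DD_0+\vartheta+\lambda\vartheta^\dagger.
$$
Here $\DD_0$ preserves each $L_i$, and $\vartheta(L_i)\subset L_{i+1}\otimes\Omega_X^{1,0}$ with $L_{r+1}=0$.
\end{theorem}

\begin{proof}
In the example of Section \ref{example}, $h_t$ is the metric \eqref{model}. It attains all the constants in \eqref{bound}.

For the second assertion take $a=1$, $b=|t|^2$, $k=h_t$ and $\tau=|\log b|>0$. Put $w_p=S_p-\frac\tau2p(r-p)$. Then $w_p\leq0$, $w_0=w_r=0$, and
\begin{equation}\label{gap}
\sigma_p-\sigma_{p+1}-\tau=2w_p-w_{p-1}-w_{p+1}\geq2w_p.
\end{equation}
Suppose $w_p(x)=0$ with $0<p<r$. Near $x$ we have $\sigma_p>\sigma_{p+1}$. So $w_p$ is smooth there, and so is the sum $V_p$ of the eigenspaces of $\sigma_1,\dots,\sigma_p$. For $i\leq p<j$, the entries of $A$ and $B$ occurring in $Q_{ij}$ are components of the second fundamental forms of $V_p$ and $V_p^\perp$. They are therefore locally bounded. By \eqref{gap} we have $\log g\geq\tau+2w_p$, while $Q'_g$ and $Q''_g$ are non-negative for $\log g\geq\tau$. Hence $Q_{ij}\geq Cw_p$ near $x$, and \eqref{partial} gives
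$$
Pw_p+C'w_p\leq0
$$
with $C'\geq0$. By the strong maximum principle, $w_p$ vanishes near $x$. As $X$ is connected, each $w_p$ is either identically zero or everywhere negative.

Suppose $w_p\equiv0$ with $0<p<r$, and one of $w_{p\pm1}$ is negative. Then $\sigma_p-\sigma_{p+1}>\tau$ everywhere. By \eqref{partial} and Lemma \ref{positive}, both second fundamental forms vanish. So $E=V_p\oplus V_p^\perp$ as a $\lambda$-flat bundle, which is excluded. By hypothesis some $w_p$ with $0<p<r$ has a zero, so all the $w_p$ vanish identically.

It follows that $\sigma_i=\tau\rho_i$. Let $L_i$ be the corresponding eigenlines. By \eqref{partial} and Lemma \ref{positive}, every summand of every $Q_{ij}$ vanishes. For $j>i+1$ both forms are definite, so the $(i,j)$ and $(j,i)$ entries of $A$ and $B$ are zero. Let $j=i+1$ and $b>1$. Then $g=b$, the form $Q''_g$ is definite by the proof of Lemma \ref{positive}, and
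$$
Q'_g(x,y)=(b-1)|x-\lambda\bar y|^2.
$$
Thus $A_{i,i+1}=0$, $B_{i+1,i}=0$ and $B_{i,i+1}=\lambda\overline{A_{i+1,i}}$, which is the stated form of $\DD^\lambda$. If $b<1$, then $g=1/b$, the form $Q'_g$ is definite, and $Q''_g(x,y)=(1-b)|x-\lambda\bar y|^2$. We reach the same conclusion after reversing the numbering of the $L_i$.
\end{proof}

\begin{remark}
Harmonic metrics are pluri-harmonic on Riemann surfaces, and also on compact K\"ahler manifolds when $\lambda\neq0$ \cite[Proposition 2.5]{HH}. On non-compact manifolds of higher dimension, $h\mapsto h_t$ need not preserve pluri-harmonicity.

For example, take $\lambda=0$, and pull back the rank two uniformizing Higgs bundle of the unit disc by $z_1$ to the Euclidean ball of radius $1/2$ in $\C^2$. By the maximum principle, $h_t$ is the solution of the Dirichlet problem on this ball. By uniqueness and the symmetry $\mathrm{diag}(1,-1)$, it has the form $h\cdot\mathrm{diag}(e^u,e^{-u})$, with $u=0$ on the boundary. If $h_t$ were pluri-harmonic, $u$ would be harmonic on each slice $z_1=\text{const}$, hence zero. But $h$ is not harmonic for $t\theta$ when $|t|\neq1$.

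We do not know whether pluri-harmonicity is preserved on all compact complex manifolds.
\end{remark}

\section{Existence Theorems and Dynamical Systems}\label{sec5}

\subsection{Kobayashi--Hitchin Version}

For $\lambda\neq0$, let $\nabla=\lambda^{-1}\cdot\DD^\lambda$ be the associated flat connection. A metric on $E$ is an equivariant map from the universal cover of $X$ to $\mathrm{GL}(r,\C)/U(r)$. Its \emph{energy} is the integral over $X$ of the energy density of this map. For compact $X$ we put $\deg_{\omega_G}E=\int_X\I\Tr F_h\wedge\omega_G^{n-1}$, where $F_h=[d'',\delta'_h]$.

\begin{theorem}\label{exist}
Let $(E,\DD^\lambda)$ be a simple $\lambda$-flat bundle with $\lambda\neq0$.
\begin{enumerate}
\item If $d\omega^{n-1}=0$ and $(E,\nabla)$ has a metric of finite energy, then $(E,\DD^\lambda)$ has a harmonic metric.
\item If $X$ is compact, a harmonic metric exists if and only if $\deg_{\omega_G}E=0$, and it is unique up to scale. This degree vanishes for all simple $\lambda$-flat bundles if and only if $\I(\bar\partial-\partial)\omega_G^{n-1}$ is $d$-exact.
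\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main} we may assume $\lambda=1$.

(1) When $d\omega^{n-1}=0$, the equation $K_1(h)=0$ is the harmonic map equation. For compact $X$ the claim is Corlette's theorem \cite{C1}. For non-compact $X$ we recall the standard argument, cf. \cite{C2}.

Solve the Dirichlet problem along an exhaustion, with the given metric as boundary value. The target has non-positive curvature, so the solutions $h_\nu$ minimize energy. Their energies are thus bounded, and by the Bochner inequality they are locally uniformly Lipschitz. Some finite set of monodromy matrices acts irreducibly, and these matrices move $h_\nu(x_0)$ by a bounded distance. Irreducibility then confines $h_\nu(x_0)$ to a compact set modulo scalars. After rescaling, Lemma \ref{compact} gives a convergent subsequence.

(2) Harmonicity depends only on the conformal class of $\omega$, so let $\omega=\omega_G$. By \eqref{diag}, $\Tr K_1(h)=2\I\Lambda_\omega\Tr F_h$. Hence the vanishing of the degree is necessary.

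Conversely, a simple flat bundle over a compact Hermitian manifold has a metric $h$ with $K_1(h)=f\cdot\mathrm{Id}$ for some function $f$, by \cite{Lub} or \cite[Theorem 1.1]{PZZ}. If the degree is zero, then $\int_Xf\omega^n=0$. Since $\omega$ is Gauduchon, we can solve $2Pu=-f$, and $e^uh$ is harmonic. Two harmonic metrics differ by a parallel endomorphism (Lemma \ref{same}), which must be a scalar.

Finally, let $\xi=d\log|e|_h^2$, where $e$ is any local flat frame of $\det E$. This is a global closed real $1$-form, and $\Tr F_h=\bar\partial\xi^{1,0}$. By Stokes' theorem,
$$
\deg_\omega E=\frac12\int_X\xi\wedge\I(\bar\partial-\partial)\omega^{n-1}.
$$
The form $\I(\bar\partial-\partial)\omega^{n-1}$ is closed because $\omega$ is Gauduchon. Every class in $H^1(X,\R)$ arises as $[\xi]$ from a flat line bundle. The last claim now follows from Poincar\'e duality.
\end{proof}

\subsection{Dynamical Systems on Harmonic Bundles}

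Let $X$ be any Riemann surface, possibly of infinite type. Let $\mathrm{Harm}(X,r)$ be the set of isomorphism classes of rank $r$ harmonic bundles $u=(E,\bar\partial_E,\theta,h)$, with no condition at infinity. For each $\lambda\in\C$, the formula
$$
\DD^\lambda_u=(\lambda\partial_h+\theta)+(\bar\partial_E+\lambda\theta^\dagger_h)
$$
identifies harmonic bundles with $\lambda$-flat bundles equipped with a harmonic metric \cite{Moc,HH}. We define $\psi_{(\lambda,t)}(u)$ to be the harmonic bundle which corresponds, at the parameter $t\lambda$, to $(E,t\cdot\DD^\lambda_u,h_t)$.

\begin{corollary}
For $(\lambda,t)\in\C\times\C^*$, the map $\psi_{(\lambda,t)}$ is a bijection of $\mathrm{Harm}(X,r)$, and
$$
\psi_{(\lambda t_1,t_2)}\circ\psi_{(\lambda,t_1)}=\psi_{(\lambda,t_1t_2)},\qquad\psi_{(\lambda,1)}=\mathrm{id}.
$$
In particular, $\psi_{(0,t)}$ is an action of $\C^*$ which lifts $\theta\mapsto t\theta$. These maps commute with direct sums, tensor products and duals. They change the norm of any vector by a factor of at most $\max\{|t|,|t|^{-1}\}^{(r-1)/2}$. For compact $X$ they are the dynamical systems of \cite[Section 5]{HH}.
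\end{corollary}

\begin{proof}
By property (1) of Theorem \ref{A}, the metric $h_t$ is natural under isomorphisms, so $\psi_{(\lambda,t)}$ is well defined. The identities, the compatibilities and the bound are properties (2)--(4). On a compact surface, two harmonic metrics on a $\lambda$-flat bundle differ by an automorphism. So our choice of $h_t$ gives the same point of the Dolbeault moduli space as the one used in \cite{HH}.
\end{proof}

\end{document}
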